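\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\RR}{\mathbb R}
\newcommand{\LM}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title{A short proof of existence and symmetry of minimizers for nonconvex radial functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the functional
\[
  E(u):=\int_{B_R(0)} W(\nabla u)+G(u)\,dx
\]
for scalar $u$ with zero boundary values, where $W$ is rotation invariant and coercive but need not be convex. We give a short proof of S.~Kr\"omer's theorem on the existence and radial symmetry of its minimizers. The main step is reduced to one change of the radial variable and Bernoulli's inequality. It uses no Euler--Lagrange equation, and the hypothesis that $G$ be convex, strictly concave or of class $C^2$ turns out to be unnecessary.
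\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Our subject is the minimization of the energy
\begin{equation*}\tag{\ensuremath{E}}
  E(u):=\int_{B}\left[W(\nabla u)+G(u)\right]dx
\end{equation*}
among real valued functions which vanish on the boundary of the ball $B=B_R(0)\subset\RR^N$, $N\geq 2$. The function $W(\xi)=\tilde W(\abs{\xi})$ is continuous and coercive, and it may have any number of wells. A model case is $W(\xi)=(\abs{\xi}^2-1)^2$, $G(\mu)=-\mu^2$. Since $E$ need not be weakly lower semicontinuous, one first minimizes the functional $E^{**}$ in which $\tilde W$ is replaced by its convex envelope $\tilde W^{**}$. The difficulty is to show that the gradient of some minimizer of $E^{**}$ avoids the detachment set, where the two integrands differ.

On general domains, Celada, Cupini and Guidorzi \cite{CCG} prove attainment results under the assumption that the convex envelope of $W$ is affine on each component of the detachment set. For rotation invariant $W$, this forbids detachment beyond the largest sphere of minima. On the ball, Cellina and Perrotta \cite{CP94,CP08} do without that assumption when $G$ is convex and monotone. Kr\"omer \cite[Theorem 4.2]{Kr} also admits $G$ which are strictly concave or of class $C^2$, and he needs monotonicity only if $0$ is not the unique minimizer of $W$.

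The proof in \cite{Kr} treats the three classes of $G$ separately. For convex $G$ it quotes \cite{CP08}. For strictly concave $G$ it compares a radial minimizer $u$ with suitable functions $u\pm\varphi$. For $G\in C^2$ it derives an Euler--Lagrange equation at the density points of the set of radii where detachment occurs. This equation is then differentiated at Lebesgue points of $u'$, which gives $G''(u)<0$ there and leads back to the concave case. Later, Crasta and Malusa \cite{CM} studied radial problems of slow growth with a Lipschitz lower order term, including a nonconvex autonomous case, by means of Euler--Lagrange inclusions from nonsmooth analysis.

As for symmetry, averaging over spheres as in \cite{CP94} requires convex $G$. Kr\"omer instead compares a minimizer with the radial functions generated by its restrictions to rays, a method adopted in \cite{CM}. We use it too: Section~\ref{secconvex} is a condensed version of his argument, included with proofs.

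What is new here is the treatment of the detachment set in Proposition~\ref{propaffine}. We keep the values of a radial minimizer and move the spheres on which they are taken, in such a way that the enclosed \emph{volumes} are affine functions of a parameter $\eps$. Then $\int G(u)$ is affine in $\eps$, whatever $G$ is. The area of a sphere, however, is a strictly concave function of the enclosed volume. If the slope of $u$ lies in an interval where $\tilde W^{**}$ is affine and not constant, this lowers the energy for one of the two signs of $\eps$. This single comparison replaces all three cases above, that is, \cite{CP08} together with \cite[Propositions 4.7 and 4.8]{Kr}. The relaxation theorem is not needed either. Reparametrization as such is a classical tool for one-dimensional integrals, see for instance \cite{AAB,CFM}, and test functions whose derivative is supported where detachment occurs are already used in \cite{Kr}, which builds on \cite{CP94,CP08}.

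Section~\ref{secpre} lists the assumptions. Section~\ref{secconvex} deals with $E^{**}$, and Section~\ref{secnonconvex} contains the main result, Theorem~\ref{thmmain}, and its proof. Only textbook facts on integration and Sobolev spaces are taken for granted.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{secpre}

We write $\omega$ for the area of the unit sphere $S^{N-1}$, $\LM_1$ for Lebesgue measure on $\RR$, and $\partial_r u(x):=\nabla u(x)\cdot x/\abs{x}$. The following conditions are assumed throughout, with constants $p>1$, $q\in[0,p)$ and $\nu,C>0$.

Assumptions on $W$:
\begin{alignat*}{2}
 &\text{(Symmetry)} &\quad& W(\xi)=\tilde W(\abs{\xi})\text{ with $\tilde W:\RR\to\RR$ even and continuous,}
 \tag{\ensuremath{W_0}}\label{W0}\\
 &\text{(Coercivity)} && \tilde W(t)\geq\nu\abs{t}^p-C\text{ for all }t\in\RR.
 \tag{\ensuremath{W_1}}\label{W1}
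\end{alignat*}

Assumptions on $G$:
\begin{alignat*}{2}
 &\text{(Regularity)} &\quad& G:\RR\to\RR\text{ is lower semicontinuous,}
 \tag{\ensuremath{G_0}}\label{G0}\\
 &\text{(Growth)} && G(\mu)\geq -C(1+\abs{\mu}^q)\text{ for all }\mu\in\RR.
 \tag{\ensuremath{G_1}}\label{G1}
\end{alignat*}
For $u\in W_0^{1,p}(B)$, the negative parts of $W(\nabla u)$ and $G(u)$ are then integrable. Hence $E(u)\in\RR\cup\{+\infty\}$ is well defined, and $E(0)$ is finite. Where stated, we also use one of the conditions
\begin{alignat*}{2}
 &\text{(Shape)} &\quad& G\text{ is nonincreasing on $[0,\infty)$, and }G(\abs{\mu})\leq G(\mu)\text{ on }\RR,
 \tag{\ensuremath{G_2}}\label{G2}\\
 &\text{(Strict shape)} && \text{\eqref{G2} holds and $G$ is strictly decreasing on $[0,\infty)$.}
 \tag{\ensuremath{G_2'}}\label{G2p}
\end{alignat*}

Let $M\geq 0$ be the largest minimum point of $\tilde W$, and let $f:=\tilde W^{**}$ be the largest convex function below $\tilde W$. Then $f$ is even, continuous and nondecreasing on $[0,\infty)$, and it satisfies \eqref{W1}. We need two more properties:
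\begin{align}
 &\text{$f$ is affine near every $t$ with $f(t)<\tilde W(t)$;}\label{faffine}\\
 &\text{$f=\tilde W(M)$ on $[-M,M]$, and $f$ is strictly increasing on $[M,\infty)$.}\label{fmono}
\end{align}
For \eqref{faffine}, replace $f$ by its chord on a short interval around $t$. The result is convex, at least $f$ and, by continuity, still below $\tilde W$, so it equals $f$. For \eqref{fmono}, the constant $\tilde W(M)$ lies below $\tilde W$, so $\min f=f(M)=\tilde W(M)$. The minimum points of $f$ thus form an interval $[-M',M']$ with $M\leq M'<\infty$. As $f$ is not affine near $M'$, \eqref{faffine} gives $\tilde W(M')=f(M')=\min\tilde W$. Hence $M'=M$, and \eqref{fmono} follows by convexity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimizers in the convex case}\label{secconvex}

This section follows \cite[Lemmas 3.1 and 3.3, Theorem 3.4]{Kr}. We consider the relaxed energy and its radial counterpart,
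\[
 E^{**}(u):=\int_B\left[f(\abs{\nabla u})+G(u)\right]dx,\qquad
 J(v):=\int_0^R\left[f(\abs{v'})+G(v)\right]r^{N-1}dr .
\]
The latter is defined on the space $X$ of locally absolutely continuous $v:(0,R]\to\RR$ with $v(R)=0$ and $\int_0^R\abs{v'}^p r^{N-1}dr<\infty$. The two are linked by standard facts about polar coordinates.

\begin{lem}\label{lempolar}
Let $v\in X$ and $u\in W_0^{1,p}(B)$.
\begin{enumerate}
\item[(a)] The function $v(\abs{\cdot})$ belongs to $W_0^{1,p}(B)$ and has gradient $v'(\abs{x})x/\abs{x}$. In particular, $E^{**}(v(\abs{\cdot}))=\omega J(v)$.
\item[(b)] For a.e.\ $\theta\in S^{N-1}$, the function $r\mapsto u(r\theta)$ agrees a.e.\ with some $u_\theta\in X$, and $u_\theta'(r)=\partial_r u(r\theta)$ a.e.
\item[(c)] If $\abs{\nabla u}=\abs{\partial_r u}$ a.e., then $u$ is radially symmetric.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $g_k\in C_0^\infty(0,R)$ with $g_k\to v'$ in $L^p(r^{N-1}dr)$. The functions $-\int_{\abs{x}}^R g_k$ lie in $C_0^\infty(B)$ and tend to $v(\abs{x})$ for $x\neq0$. Their gradients tend to $v'(\abs{x})x/\abs{x}$ in $L^p$, so they converge in $W_0^{1,p}(B)$ by Poincar\'e's inequality.

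(b) The identity $u(r\theta)=-\int_r^R\partial_r u(s\theta)\,ds$ holds for $u\in C_0^\infty(B)$. It extends to $W_0^{1,p}(B)$ by density, both sides being continuous in $u$ with values in $L^1((\delta,R)\times S^{N-1})$ for each $\delta>0$. By Fubini's theorem, the right hand side belongs to $X$ for a.e.\ $\theta$.

(c) Every rotation is of the form $e^A$ with $A$ skew-symmetric. Again by density,
\[
 u(e^Ax)-u(x)=\int_0^1\nabla u(e^{tA}x)\cdot Ae^{tA}x\,dt\quad\text{for a.e.\ }x\in B.
\]
The integrand vanishes a.e., since $\nabla u(y)$ is parallel to $y$ and $y\cdot Ay=0$. Thus $u$ agrees a.e.\ with its average over all rotations, which is radially symmetric.
\end{proof}

\begin{thm}\label{thmconvex}
Both $E^{**}$ and $J$ attain their infima, and $\min E^{**}=\omega\min J$. Moreover:
\begin{enumerate}
\item[(i)] Under \eqref{G2}, some minimizer $v$ of $J$ satisfies $v\geq0$ and $v'\leq-M$ a.e.
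\item[(ii)] Under \eqref{G2p}, every minimizer $u$ of $E^{**}$ is radially symmetric and does not change sign, and $\partial_r\abs{u}\leq-M$ and $G(\abs{u})=G(u)$ a.e.
\item[(iii)] If $M=0$, every minimizer of $E^{**}$ is radially symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{W1}, \eqref{G1} and Poincar\'e's inequality, a minimizing sequence $u_k$ for $E^{**}$ is bounded in $W_0^{1,p}(B)$. A subsequence converges weakly in this space, strongly in $L^p$, and a.e. Its limit is a minimizer, by convexity of the gradient term and Fatou's lemma applied to $G(u_k)+C(1+\abs{u_k}^q)\geq0$.

For any minimizer $u$ of $E^{**}$, Lemma~\ref{lempolar} (a) and (b) give
\begin{align*}
 \min E^{**}=E^{**}(u)&\geq\int_B\left[f(\abs{\partial_r u})+G(u)\right]dx\\
 &=\int_{S^{N-1}}J(u_\theta)\,d\theta\geq\omega\inf J\geq\min E^{**}.
\end{align*}
So equality holds throughout. This means that $\min E^{**}=\omega\inf J$, that $u_\theta$ minimizes $J$ for a.e.\ $\theta$, and that $f(\abs{\nabla u})=f(\abs{\partial_r u})$ a.e. The last identity, \eqref{fmono} and Lemma~\ref{lempolar} (c) show that
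\begin{equation}\label{criterion}
 \text{$u$ is radially symmetric if $\abs{\partial_r u}\geq M$ a.e.}
\end{equation}
In particular, (iii) holds.

Now assume \eqref{G2}. Given a minimizer $v$ of $J$, define $\hat v\in X$ by
\[
 \hat v(r):=\int_r^R\max\{\abs{v'(s)},M\}\,ds .
\]
Then $f(\abs{\hat v'})=f(\abs{v'})$ by \eqref{fmono}, and $\hat v\geq\abs{v}$, whence
\begin{equation}\label{Gchain}
 G(\hat v)\leq G(\abs{v})\leq G(v).
\end{equation}
Therefore $\hat v$ also minimizes $J$, which proves (i), and equality holds a.e.\ in \eqref{Gchain}.

Under \eqref{G2p}, this equality forces $\abs{v}=\hat v$, so that $\abs{v'}\geq M$ a.e. Applying this to $v=u_\theta$ for a.e.\ $\theta$, we see from \eqref{criterion} that every minimizer of $E^{**}$ has the form $u=v(\abs{\cdot})$ with a minimizer $v$ of $J$. Since $\abs{v}=\hat v$ is nonincreasing, $\{v\neq0\}$ is an interval or empty, and the continuous function $v$ cannot change sign. The other claims of (ii) are $\hat v'\leq-M$ and equality in \eqref{Gchain}.
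\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence and symmetry for nonconvex Lagrangians}\label{secnonconvex}

\begin{thm}\label{thmmain}
Let $N\geq2$, and let \eqref{W0}, \eqref{W1}, \eqref{G0} and \eqref{G1} hold.
\begin{enumerate}
\item[(i)] Under \eqref{G2}, $E$ has a global minimizer $u$ in $W_0^{1,p}(B)$ which is radially symmetric and nonnegative, with $\partial_r u\leq-M$ a.e.
\item[(ii)] Under \eqref{G2p}, every minimizer $u$ of $E$ is radially symmetric, and $\abs{u}$ is a minimizer with the properties in (i). Either $u\geq0$ or $u\leq0$, and in the second case $G(u)=G(-u)$ a.e.
\item[(iii)] If $M=0$, then $E$ has a global minimizer in $W_0^{1,p}(B)$, and all its minimizers are radially symmetric.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 4.2]{Kr}. There, the same conclusions are obtained under the additional hypotheses that $W$ and $G$ obey upper growth bounds and that $G$ is convex, strictly concave or of class $C^2$.
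\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
In each of the three cases, Theorem~\ref{thmconvex} provides a minimizer $v$ of $J$ with $\abs{v'}\geq M$ a.e.: under \eqref{G2} we take the one from its part (i), and in case (iii) any minimizer will do.

By \eqref{faffine} and \eqref{fmono}, the set $\{t\geq M\mid f(t)<\tilde W(t)\}$ is covered by countably many open intervals $H\subset(M,\infty)$ on which $f$ is affine. Proposition~\ref{propaffine} below shows that $\{\abs{v'}\in H\}$ is a null set for each of them. Hence $f(\abs{v'})=\tilde W(\abs{v'})$ a.e., and
\[
 E(v(\abs{\cdot}))=\omega J(v)=\min E^{**}.
\]
Since $E\geq E^{**}$, it follows that $v(\abs{\cdot})$ minimizes $E$, and that every minimizer of $E$ minimizes $E^{**}$. All assertions now follow from Theorem~\ref{thmconvex}. In (ii), note that $G(\abs{u})=G(u)$ gives $E(\abs{u})=E(u)$.
\end{proof}

It remains to exclude slopes in the affine pieces of $f$. No shape condition on $G$ is involved here.

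\begin{prop}\label{propaffine}
Let $v$ minimize $J$ on $X$, and suppose that $f(t)=\alpha t+\beta$ on an open interval $H\subset(M,\infty)$. Then $\abs{v'(r)}\notin H$ for a.e.\ $r\in(0,R)$.
\end{prop}

\begin{proof}
Otherwise there is a compact set $K\subset(0,R)$ of positive measure on which $\abs{v'}$ stays in a compact subset of $H$. The Lipschitz function
\[
 \varphi(r):=\min\big\{\LM_1(K\cap(0,r)),\,\LM_1(K\cap(r,R))\big\}
\]
vanishes near $0$ and $R$, is positive a.e.\ on $K$, and has $\varphi'=0$ outside $K$. For small $\abs{\eps}$, put
\[
 \rho:=r\Big(1+N\eps\frac{\varphi}{r}\Big)^{1/N},\qquad
 a:=1+(N-1)\eps\frac{\varphi}{r},\qquad
 b:=a+\eps\varphi' .
\]
Differentiating $\rho^N=r^N+N\eps r^{N-1}\varphi$, we find
\begin{equation}\label{volume}
 \rho^{N-1}\rho'=b\,r^{N-1}\quad\text{a.e.}
\end{equation}
As $\eps\to0$, the functions $a$, $b$, $\rho/r$ and hence $\rho'$ tend to $1$ in $L^\infty$. So for small $\abs{\eps}$ we have $b>0$ a.e.\ and $a\abs{v'}/b\in H$ a.e.\ on $K$, and $\rho$ is an increasing bi-Lipschitz map of $[0,R]$ onto itself which is the identity near both ends. In particular, $v_\eps:=v\circ\rho^{-1}\in X$.

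Let $\eps\neq0$. Since $0<\frac{N-1}{N}<1$, Bernoulli's inequality and \eqref{volume} give
\begin{equation}\label{bernoulli}
 \frac{1}{\rho'}=\frac1b\Big(1+N\eps\frac{\varphi}{r}\Big)^{\frac{N-1}{N}}\leq\frac ab ,
\end{equation}
with strict inequality where $\varphi>0$. By \eqref{fmono}, we infer that $f(\abs{v'}/\rho')\leq f(a\abs{v'}/b)$ a.e. This inequality is strict a.e.\ on $K$, because there $\varphi>0$ and $a\abs{v'}/b>M$. Changing variables with the help of \eqref{volume}, we obtain
\begin{align*}
 J(v_\eps)&=\int_0^R\Big[f\Big(\frac{\abs{v'}}{\rho'}\Big)+G(v)\Big]\,b\,r^{N-1}dr\\
 &<\int_0^R\Big[f\Big(\frac{a\abs{v'}}{b}\Big)+G(v)\Big]\,b\,r^{N-1}dr=:L(\eps).
\end{align*}
Here, as $f$ is affine on $H$ and $a=b$ outside $K$,
\[
 \Big[f\Big(\frac{a\abs{v'}}{b}\Big)+G(v)\Big]\,b=
 \begin{cases}
  \alpha\abs{v'}\,a+\left[\beta+G(v)\right]b&\text{on }K,\\[2pt]
  \left[f(\abs{v'})+G(v)\right]b&\text{outside }K.
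 \end{cases}
\]
In particular, both integrals above are finite, because $J(v)$ is. Moreover, $a$ and $b$ are affine in $\eps$ and equal $1$ at $\eps=0$. Hence $L$ is affine near $0$ with $L(0)=J(v)$, and
\[
 J(v_\eps)+J(v_{-\eps})<L(\eps)+L(-\eps)=2J(v).
\]
This contradicts the minimality of $v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
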